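\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof:} }
\newcommand{\done}{\hfill$\Box$\vspace{.4cm}}
\newcommand{\az}{{\mathbf a}}
\newcommand{\zero}{{\mathbf 0}}

\begin{document}

\title{\bfseries The Prisoner's Dilemma on an Unknown Network:
Stable Cooperation with Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Players on a network repeat the Prisoner's Dilemma. Each uses one action
against all of his neighbors, observes only them, and does not know the rest
of the network. Nava and Piccione sought sequential equilibria which are
cooperative, do not depend on the prior over networks, and return to
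cooperation after every history. They obtained all three properties when the
players do not discount or when the networks have no cycles. With discounting
and full support priors they obtained the first two. We obtain all three in
this remaining case. The strategies are pure, and the recovery time is bounded
uniformly over networks and histories. A second equilibrium, which randomizes
off the path, works above an explicit discount factor that does not depend on
the number of players. For additive payoffs that threshold is sharp.
\end{abstract}

\section{The Prisoner's Dilemma on a Network}

In the iterated Prisoner's Dilemma, cooperation is enforced by retaliation.
With two players it is clear who is being punished and why. It is less clear
when a player has several partners and must treat them all alike. A punishment
aimed at one partner then falls on the others too, and to them it looks like a
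fresh offense.

We use the model of Nava and Piccione [11]. There are $n\geq 2$ players. A
\emph{network} $G$ is a simple undirected graph on the players, and its edges
are called \emph{links}. Before play begins, $G$ is drawn from a prior $f$, and
each player $j$ is told only his own set of neighbors $N_j$. In each period
$t=0,1,2,\dots$ every player chooses a single action, $c$ or $d$, and then sees
the action of each neighbor. There are no messages and there is no public
randomization. On each link the payoff to the row player is
\begin{equation}\label{table}
\begin{array}{|c||c|c|}\hline
 & c & d\\ \hline\hline
c & 1 & -l\\ \hline
d & 1+g & 0\\ \hline
\end{array}
\qquad\qquad g,\,l>0 .
\end{equation}
Player $j$ multiplies his payoff on the link $jk$ by a fixed weight
$\eta_{jk}>0$, adds over his neighbors, and discounts by the factor
$\delta\in(0,1)$.

It is convenient to code $c$ as $0$ and $d$ as $1$, and to subtract $1$ from
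every entry of (\ref{table}). This changes no incentives. With
\[
h=1+l,\qquad \gamma_0=g,\qquad \gamma_1=l,
\]
the payoff for playing $a$ against $b$ becomes
\begin{equation}\label{w}
w(a,b)\;=\;a\,\gamma_b-h\,b .
\end{equation}
Thus $\gamma_b$ is the gain from defecting against $b$, and $h$ is the harm
that a defection does to a cooperator.

A \emph{history} consists of a network and the actions of all players up to
some period. The \emph{private history} of $j$ consists of $N_j$ and the past
actions of $j$ and his neighbors. A strategy for $j$ assigns a probability of
playing $d$ to each private history. We use sequential equilibrium in the sense
of Kreps and Wilson [9]. Beliefs must be limits of the Bayesian beliefs of
completely mixed profiles which converge to the given profile, with convergence
at each private history.

\begin{df}\label{df-props}
A strategy profile $\sigma$ is \emph{cooperative} if on every network it has
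everyone always play $c$. It is \emph{invariant} over a class of priors if it
is a sequential equilibrium for every prior in the class. It is \emph{stable}
if, after every history on every network, play according to $\sigma$ reaches a
period from which on everyone plays $c$.
\end{df}

These are the three properties studied in [11]. The demand for stability goes
back to Kandori [8], who pointed out that under contagious punishments a single
mistake destroys cooperation for good. For random matching, Ellison [4] met
this objection by using a public random signal to end the punishment.

On a network there are two obstacles. First, a player with many neighbors may
prefer to overlook one defector rather than offend all the others. Second, if
everybody does pass a punishment along, it can travel around a cycle and come
back as a new offense, over and over. Nava and Piccione keep a pair of counters
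on each link to record the defections which are due. Without discounting this
gives all three properties for all priors. With discounting they obtain all
three when only acyclic networks are possible. Their main theorem, for
discounting and priors with full support on all networks, gives cooperation and
invariance but not stability.

This leaves open whether all three properties can hold when players discount
and the network may have cycles. The other approaches that we know of change
the model or the solution concept. Cho [3] and Laclau [10] allow messages.
Behrstock, Bena\"{\i}m and Hirsch [2] obtain approximate Nash equilibria for
long run average payoffs. Our purpose is to settle the question for full
support priors. A little less than full support is enough.

\begin{df}\label{df-rich}
A prior is \emph{rich} if it has the following property. Whenever a player $j$
has the nonempty neighborhood $S$ in some network of the support, the support
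also contains a network in which the component of $j$ is the star with center
$j$ and leaves $S$.
\end{df}

Every full support prior is rich, however little weight it puts on the stars.

The basic tool is a strategy which makes the partner's choices a matter of
indifference to him. These are the \emph{equalizers} of Boerlijst, Nowak and
Sigmund [15] and of Press and Dyson [13], and they underlie the belief-free
equilibria of Piccione [12] and of Ely and V\"alim\"aki [5]. The following
instance is known. Its proof is the telescoping argument of Hilbe, Nowak and
Sigmund [6] and Akin [1], in the discounted form of [7].

\begin{prop}\label{prop-eq}
Assume $\delta h>\max(g,l)$. Suppose that a player's partner plays $d$ in
period $t+1$ with probability
\begin{equation}\label{eq-rule}
\frac{a_t\,\gamma_{b_t}}{\delta h},
\end{equation}
where $a_t$ and $b_t$ are the actions of the player and the partner in period
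$t$. Then, from any period on, the player's expected discounted payoff on this
link does not depend on his own strategy.
\end{prop}

\pf Number the current period $0$. By (\ref{w}) and (\ref{eq-rule}),
\[
E\,w(a_t,b_t)=\delta h\,E\,b_{t+1}-h\,E\,b_t .
\]
Multiply by $\delta^t$ and add. The sum collapses to $-h\,E\,b_0$, and the law
of $b_0$ is determined by the past. \done

A player with one action cannot in general equalize several neighbors at once.
We will arrange that he never has to. Our main result is the following.

\begin{theo}\label{thm-pure}
For any $n$, any $g,l>0$ and any weights there is $\bar\delta<1$ such that for
every $\delta\in[\bar\delta,1)$ there is a profile of pure strategies which is
cooperative, stable, and invariant over the rich priors.

Furthermore, there is a number $B$, depending on neither the network nor the
history, with the following property. If all players follow the profile from
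period $t_0$ on, then all play $c$ from period $t_0+B$ on.
\end{theo}

The uniform bound limits the damage from rare errors.

\begin{cor}\label{cor-noise}
Suppose that the players use this profile, but each action is reversed with
probability $\xi$. Then on every network and in every period, the probability
that somebody plays $d$ is at most $n(B+1)\xi$.
\end{cor}

\pf If no action is reversed in the periods from $\max(0,t-B)$ to $t$, then
everyone plays $c$ in period $t$. \done

The corollary describes the behavior of the profile. It does not assert
equilibrium in the game with errors.

In Theorem \ref{thm-pure} the patience required depends on $n$ and on the
weights. If we allow randomization off the path and ask for stability with
probability one, then this dependence disappears.

\begin{theo}\label{thm-mixed}
Assume that
\begin{equation}\label{beta}
\beta\;=\;\frac{\max(g,l)}{\delta(1+l)}\;<\;1 .
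\end{equation}
There is a profile, not depending on the weights, which is cooperative and
invariant over the rich priors, and which has the following property. If all
players follow it from period $t_0$ on, after any history on any network, then
for each integer $s\geq0$ the probability that somebody plays $d$ in or after
period $t_0+2n+s$ is at most $n\beta^s$.
\end{theo}

\noindent{\bfseries Remark:} Condition (\ref{beta}) holds for all large
$\delta$ exactly when $g<1+l$, which is the usual requirement that mutual
cooperation beat taking turns at defection. In the additive case $g=l$ it says
$\delta>g/(1+g)$, and this threshold cannot be lowered. By always defecting
against cooperators, a player gets at least $1+g$ per link in the units of
(\ref{table}). This exceeds $1/(1-\delta)$ when $\delta<g/(1+g)$.
\vspace{.4cm}

In the next section we reduce both theorems to a problem about stars. The two
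profiles are then constructed in Sections 3 and 4.

\section{Link Rules and Beliefs}

A \emph{link rule} $\varphi$ is a strategy for the two person repeated game. It
gives the probability of playing $d$ as a function of one's own past actions
and those of the partner. In the \emph{star problem} for $j$ at a given private
history, each neighbor $k$ of $j$ will from now on use $\varphi$ against $j$,
applied to the history of the link $jk$. The neighbors randomize independently,
and $j$ maximizes his discounted payoff. This problem involves nothing that $j$
does not know.

Fix a profile $\sigma$. A \emph{deviation} is an action to which $\sigma$ gives
probability zero at the history where it is taken. A neighbor of $j$ is
\emph{pendant} if $j$ is his only neighbor. A history is \emph{$j$-local} if
every deviation in it was made by $j$ or by a pendant neighbor of $j$.

\begin{df}\label{df-built}
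A profile $\sigma$ is \emph{built on} the link rule $\varphi$ if the following
hold for every player $j$.
\begin{itemize}
\item[(i)] At every private history, $\sigma_j$ is optimal in the star problem.
\item[(ii)] At every $j$-local history, on any network, each neighbor $k$ of
$j$ plays $d$ with the probability which $\varphi$ gives for the history of the
link $jk$.
\end{itemize}
\end{df}

Condition (ii) says that the disturbance which $j$ causes never comes back
around a cycle to alter what his neighbors do. Such a property is needed
because a player learns nothing about the network from his own deviation.

For the deviations of others we choose beliefs. As in [11], we use the support
of the prior and the relative sizes of trembles to control whom a player
blames.

\begin{theo}\label{thm-beliefs}
A cooperative profile which is built on a link rule is a sequential equilibrium
for every rich prior.
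\end{theo}

\pf For $0<\xi<1$, perturb $\sigma$ as follows. In period $t$ a player tosses a
fair coin with probability $\xi^{\omega}$, and otherwise follows $\sigma$. Here
\begin{equation}\label{omega}
\omega=\begin{cases} n^{-t} & \text{if he has exactly one neighbor,}\\
2n^{-t} & \text{otherwise.}\end{cases}
\end{equation}
These profiles are completely mixed, and they converge to $\sigma$ as
$\xi\to0$.

Fix a player $j$ with $N_j\neq\emptyset$ and a private history for him covering
the periods before $t$. An \emph{explanation} is a history which is compatible
with it and whose network is in the support of the prior. There are finitely
many. The \emph{order} of an explanation is the sum of the exponents $\omega$
over all deviations by players other than $j$.

The probabilities of $j$'s own actions are the same in all explanations. Apart
from this common factor, the probability of an explanation is asymptotic to a
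positive constant times $\xi$ raised to its order. Hence the beliefs of $j$
converge, and the limit is carried by the explanations of least order. We claim
that these are $j$-local.

Call a pair $(k,r)$ a \emph{surprise} if $k\in N_j$ and the action of $k$ in
period $r$ had probability zero under $\varphi$, given the preceding history of
the link $jk$. The surprises are determined by the private history.

Since the prior is rich, there is an explanation in which the component of $j$
is a star and everyone outside it always plays $c$. The outsiders do not
deviate, because $\sigma$ is cooperative. So this explanation is $j$-local, and
by (ii) the deviations of the leaves are exactly the surprises. Its order is
\[
W=\sum_{\text{surprises }(k,r)} n^{-r}.
\]

Now take an explanation which is not $j$-local. Let $s$ be the first period in
which a player other than $j$ and his pendant neighbors deviates. Condition
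(ii) applies at the start of each period $r\leq s$. So in those periods the
deviations by neighbors of $j$ are exactly the surprises, and each surprise
$(k,r)$ contributes at least $n^{-r}$ to the order.

The offending deviation in period $s$ contributes at least $n^{-s}$ more. If it
is made by a player outside $N_j$, it is an additional term. If it is made by a
neighbor who is not pendant, it is a surprise which counts double. On the other
hand, the surprises after period $s$ contribute to $W$ at most
\[
(n-1)\sum_{r=s+1}^{t-1}n^{-r}\;<\;n^{-s}.
\]
So the order of this explanation exceeds $W$. This proves the claim.

Thus $j$ always believes that the history is $j$-local. If the others follow
$\sigma$, it remains $j$-local whatever $j$ does. By (ii), his continuation
problem is then the star problem, and by (i), $\sigma_j$ solves it. A player
without neighbors is indifferent among all strategies. \done

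\section{Accounts and Seniority}

We now prove Theorem \ref{thm-pure}. The link rule has three ingredients.

A player who defects first on a link becomes its \emph{senior}, and his partner
becomes the \emph{junior}. The gains of the senior from defecting are entered
in an account, which the junior collects by defecting in turn. Keeping a
running account is an idea of Smale [14], and letting the offender make amends
is the principle behind the counters of [11]. Our account bears interest and is
a deterministic substitute for (\ref{eq-rule}). It leaves the senior almost
indifferent, so that passing a punishment along costs almost nothing. Ellison
[4] tunes his punishments for the same purpose.

Seniority never changes, and it has no cycles. This will prevent punishments
from circulating.

Finally, a junior who defects out of turn causes a long spell of mutual
defection. These spells end on fixed calendar dates, which will prevent them
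from prolonging one another.

We begin with the constants. Let $\eta_-$ and $\eta_+$ be the smallest and
largest weights, and set
\[
\Lambda=n\eta_+/\eta_-,\qquad K=2(h+g+1),\qquad m=\lceil 2K\rceil+1 .
\]
Choose $\kappa\in(0,\frac16]$ and then positive integers $M\leq T$ so that
\begin{equation}\label{consts}
\Lambda(3m+1)\kappa<g,\qquad \frac M2>g+\Lambda gm,\qquad
\frac T2>g+\Lambda(gm+lM).
\end{equation}
None of these depends on $\delta$. We assume $\delta$ is so close to $1$ that
\begin{equation}\label{delta}
\delta^T\geq\frac12,\qquad (1-\delta)K\leq\frac12,\qquad
\frac{h(1-\delta)}{\delta}<\kappa .
\end{equation}
This defines $\bar\delta$. Let $e(t)$ be the least multiple of $T$ which
exceeds $t+M$.

At the start of a period each link is \emph{level}, \emph{active} or
\emph{suspended}. Its state is a function of the past actions of its two ends,
and so is known to both. Initially it is level.

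\begin{itemize}
\item A \emph{level} link asks both ends to play $c$. It stays level as long as
their actions agree. When they first disagree, the one who played $d$ becomes
the senior and the other the junior, permanently. The link becomes active, with
account $(g+3\kappa)/\delta$.

\item An \emph{active} link has an account $x\geq0$. It asks the senior to play
$c$. It asks the junior to play $b$, where $b=1$ if $x\geq h$ and $b=0$
otherwise.

If the junior plays $d$ in period $t$ when asked for $c$, we call this a
\emph{breach}. The link is then suspended in periods $t+1,\dots,e(t)-1$, and it
\emph{resumes} in period $e(t)$ as an active link with account $0$.

If there is no breach and the senior plays $a$, the next account is $x'$, where
\begin{equation}\label{account}
y=x-hb+a(\gamma_b+3\kappa),\qquad
x'=\begin{cases}y/\delta&\text{if }y\geq\kappa,\\ 0&\text{if }y<\kappa.\end{cases}
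\end{equation}
Here $b$ is the action that was asked of the junior, even if he played $c$
instead of $d$.

\item A \emph{suspended} link asks both ends to play $d$. Their actions have no
effect on its state.
\end{itemize}

The link rule $\varphi$ is to do what the link asks. Observe that a suspension
lasts at least $M$ periods. Also, for a player whose partner follows $\varphi$,
a level link behaves exactly like an active link with account $0$ on which he
is senior.

\begin{lem}\label{lem-account}
Every account lies in $[0,K]$. Suppose that from some period on a link is
active, the senior plays $c$, and there is no breach. Then the junior is asked
for $d$ at most $m$ more times, and the account is permanently $0$ after at
most
\[
H=m+\left\lceil \frac{\ln(h/\kappa)}{\ln(1/\delta)}\right\rceil
\]
periods.
\end{lem}

\pf Clearly $y\geq0$. Recall that $\delta\geq\frac12$ and $3\kappa\leq\frac12$.
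If $x<h$, then $x'\leq2(h+g+\frac12)\leq K$. This also covers the opening
account. If $h\leq x\leq K$, then $y\leq x-h+l+3\kappa\leq x-\frac12$, and so
$x'\leq x$ by (\ref{delta}).

Now let the senior play $c$. While $x\geq h$ we have
\[
x-x'\;\geq\;\frac{h-(1-\delta)x}{\delta}\;\geq\;\frac12 .
\]
So after at most $\lceil2K\rceil$ periods we reach $x<h$. If then $x<\kappa$,
the next account is $0$. Otherwise the account is divided by $\delta$ in each
period until it first reaches $h$. This takes at most $H-m$ periods. At that
point $x<h/\delta$. The junior is asked for one more $d$, and
$y<h(1-\delta)/\delta<\kappa$, so the next account is $0$. \done

Next we compute payoffs on a single link when the partner follows $\varphi$.
Let $\az=(a_0,a_1,\dots)$ be the player's actions, counted from the current
period, and let $U(\az)$ be his discounted payoff on the link in the units of
(\ref{w}). We write $\zero$ for perpetual cooperation, and
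$A=\sum_s\delta^sa_s$.

\begin{lem}\label{lem-link}
(a) If the link is level, or is active and the player is senior, then
\begin{equation}\label{senior}
U(\zero)-\kappa-3\kappa A\;\leq\;U(\az)\;\leq\;U(\zero).
\end{equation}
The second inequality is strict when $a_0=1$.

(b) Suppose that the link is active and the player is junior. Let $I$ be the
set of periods in which he will be asked for $d$ if there is no breach. Then
$|I|\leq m$, and
\begin{equation}\label{junior}
U(\az)\;\leq\;g\sum_{s\in I}\delta^sa_s,
\end{equation}
with equality if $\az$ vanishes outside $I$. If $0\notin I$ and $a_0=1$, and
the resulting suspension lasts $R$ periods, then
\begin{equation}\label{breach}
U(\az)\;\leq\;g-\tfrac12\min(R,T).
\end{equation}

(c) If the link is suspended for $R$ more periods, including the current one,
then $U(\az)\leq U(\zero)+lR$.
\end{lem}

\pf (a) Let $x_s,y_s,b_s$ be the successive values in (\ref{account}), with
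$x_0=0$ for a level link. Let $r_s=y_s-\delta x_{s+1}$ be the amount written
off, so that $0\leq r_s<\kappa$. By (\ref{w}) and (\ref{account}),
\[
w(a_s,b_s)=\delta x_{s+1}-x_s+r_s-3\kappa a_s .
\]
The accounts are bounded, so the sum telescopes as in Proposition
\ref{prop-eq}:
\begin{equation}\label{telescope}
U(\az)=-x_0-3\kappa A+\sum_s\delta^sr_s .
\end{equation}
A positive write-off empties the account, and only a $d$ by the senior can
refill it. So each positive write-off after the first can be matched with its
own earlier $d$, and $\sum_s\delta^sr_s\leq\kappa(1+A)$. Hence
\[
-x_0-3\kappa A\;\leq\;U(\az)\;\leq\;-x_0+\kappa-2\kappa A .
\]
In particular $-x_0\leq U(\zero)\leq-x_0+\kappa$, which gives the first
inequality of (\ref{senior}). If $a_0=1$, then $A\geq1$, and so
$U(\az)\leq-x_0-\kappa<U(\zero)$. For any other $\az\neq\zero$, apply this from
the period of its first $d$.

(b) The senior plays $c$ while the link is active. So until the first breach
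the account does not depend on the junior's actions, and Lemma
\ref{lem-account} gives $|I|\leq m$. Before the first breach the junior earns
$ga_s$ in period $s$.

In a suspended period he earns at most $-1$. Since $\delta^T\geq\frac12$, a
breach in period $s$ together with its suspension of length $R$ contributes at
most
\[
\delta^s\bigl(g-\tfrac12\min(R,T)\bigr).
\]
This is negative because $\min(R,T)\geq M>2g$. After a suspension the account
stays at $0$, so each later active period either contributes $0$ or is another
breach. Both (\ref{junior}) and (\ref{breach}) follow.

(c) During the suspension each $d$ gains $l$ and has no other effect.
Afterwards the account is $0$, and perpetual cooperation is optimal in either
role by (a) and (b). \done

We can now define the profile. Since $\varphi$ is pure, the star problem for
$j$ is to choose one sequence $\az$ to maximize $\sum_{k\in N_j}\eta_{jk}U_k(\az)$,
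where $U_k$ is his payoff on the link $jk$. This is a continuous function on
the compact space $\{0,1\}^{\mathbb N}$, so maximizers exist.

\begin{df}\label{df-sigma}
At each private history, $\sigma_j$ plays $c$ if some maximizing sequence
begins with $c$, and plays $d$ otherwise.
\end{df}

By the principle of optimality for discounted problems, $\sigma_j$ is optimal
in the star problem at every private history. So condition (i) of Definition
\ref{df-built} holds. The links of a player may ask for different actions, and
then $\sigma_j$ can be complicated. We need only the following facts about it.

\begin{prop}\label{prop-cases}
Consider player $j$ in period $t$.
\begin{itemize}
\item[(a)] If none of his links is suspended and he is junior on none, then he
plays $c$.
\item[(b)] If he is junior on an active link which asks him for $c$, and each
of his suspended links resumes before period $e(t)$, then he plays $c$.
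\item[(c)] If none of his links is suspended, he is junior on at least one, and
the links on which he is junior all have the same account, then he does what
those links ask.
\item[(d)] If he has exactly one neighbor, then he follows $\varphi$.
\end{itemize}
\end{prop}

\pf (a) By Lemma \ref{lem-link}(a), a sequence which begins with $d$ is worse
than $\zero$ on every link.

(b) Let $a_0=1$. We compare $\az$ with $\zero$. On the link in question $\zero$
earns $0$, while $\az$ commits a breach.

Suppose first that $j$ has no suspended link. By (\ref{breach}) he loses at
least $M/2-g$ on the breached link. By (\ref{senior}) and (\ref{junior}) he
gains at most $gm$ on each other link. His net gain is at most
\[
n\eta_+gm-\eta_-(M/2-g),
\]
which is negative by (\ref{consts}).

Now suppose that he has suspended links. If one of them resumes in period $E$,
then $E$ is a multiple of $T$ with $t<E<e(t)$. By the definition of $e(t)$,
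this forces
\[
E\leq t+M\qquad\text{and}\qquad e(t)\geq E+T\geq t+1+T .
\]
So each existing suspension has at most $M$ periods to run, while the new one
would last at least $T$. By Lemma \ref{lem-link}, his net gain is at most
\[
n\eta_+(gm+lM)-\eta_-(T/2-g),
\]
which is again negative by (\ref{consts}).

(c) If those links ask for $c$, apply (b). Suppose that they ask for $d$. They
have a common set $I$, and $0\in I$. Let $\az^*$ be the indicator of $I$, and
let $\az$ be any sequence with $a_0=0$. On each link where $j$ is junior,
(\ref{junior}) gives $U(\az^*)\geq U(\az)+g$. On each other link,
(\ref{senior}) and $|I|\leq m$ give $U(\az^*)\geq U(\az)-(3m+1)\kappa$. So
$\az^*$ beats $\az$ by at least
\[
\eta_-g-n\eta_+(3m+1)\kappa\;>\;0 .
\]

(d) If his link is level or active, use (a) or (c). If it is suspended, then
$d$ gains $l$ and does not affect the future. \done

By (a), the profile $\sigma$ is cooperative. We turn to condition (ii).

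\begin{prop}\label{prop-local}
The profile $\sigma$ is built on $\varphi$.
\end{prop}

\pf Fix $j$ and a $j$-local history. The pendant neighbors of $j$ follow
$\varphi$ by Proposition \ref{prop-cases}(d). Remove them from the network, and
let $V_r$ be the set of remaining players at distance $r$ from $j$.

Let $\alpha^0$ be the sequence of actions of $j$. Inductively, let
$\alpha^{r+1}$ be the sequence produced by following $\varphi$ against
$\alpha^r$. We show by induction on the period that, for $r\geq1$, the profile
$\sigma$ tells each player in $V_r$ to play according to $\alpha^r$. None of
these players has deviated, so in the past they have done so.

Assume the claim for the periods before $t$. A player who follows $\varphi$
throughout never becomes senior and never commits a breach. So for each
$r\geq0$ the links between $V_r$ and $V_{r+1}$ are either all level, or all
active with the same account and with the senior end in $V_r$. The links within
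a set $V_r$ are level, since their ends have always acted alike.

Hence a player in $V_{r+1}$ has no suspended link. The links on which he is
junior, if there are any, are exactly his links to $V_r$, and they have a
common account. By Proposition \ref{prop-cases}(a) and (c), he does what his
links to $V_r$ ask. That action is $\alpha^{r+1}_t$, which completes the
induction.

The case of $V_1$ is condition (ii). \done

It remains to prove stability. Here the history is arbitrary and beliefs play
no part.

\begin{prop}\label{prop-stable}
If all players follow $\sigma$ from period $t_0$ on, then all play $c$ from
period $t_0+M+T+(n-1)H$ on.
\end{prop}

\pf Let $E^*$ be the latest resumption date of any link which is suspended in
period $t_0$, and let $E^*=t_0$ if there is none. Then $E^*\leq t_0+M+T$.

By Proposition \ref{prop-cases}(b), a player commits a breach in a period
$t\geq t_0$ only if he already has a suspended link which resumes in period
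$e(t)$ or later. By induction on $t$, no resumption date ever exceeds $E^*$. So
from period $E^*$ on there are no suspended links and no breaches. Proposition
\ref{prop-cases}(a) and (b) now give:
\begin{quote}
($*$) From period $E^*$ on, a player plays $d$ only if he is junior on some
link and every link on which he is junior asks him for $d$.
\end{quote}

Consider the complete infinite action sequences of the players, beginning with
period $0$. Write $i\succ k$ if the sequences of $i$ and $k$ differ and $i$
plays $d$ at the first difference. This is the lexicographic order, so it has
no cycles. If $i$ is ever the senior on the link $ik$, then $i\succ k$. Let the
\emph{depth} of $k$ be the largest $p\geq0$ for which there are players
$i_p\succ\dots\succ i_1\succ k$. It is at most $n-1$.

We claim that a player of depth $p$ plays $c$ from period $E^*+pH$ on. A player
of depth $0$ is never junior, so for him this follows from ($*$).

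Let $k$ have depth $p\geq1$, and put $t'=E^*+(p-1)H$. By induction, every
$i\succ k$ plays $c$ from period $t'$ on. Consider any link on which $k$ is
ever junior. It ceased to be level in a period when its senior played $d$, and
hence before $t'$. From $t'$ on it is active, its senior plays $c$, and there
is no breach. By Lemma \ref{lem-account}, its account is $0$ from period $t'+H$
on. By ($*$), $k$ plays $c$ from then on. \done

\noindent{\bfseries Proof of Theorem \ref{thm-pure}:} The profile $\sigma$ is
pure and cooperative, and its definition does not involve the prior. By
Proposition \ref{prop-local} and Theorem \ref{thm-beliefs}, it is a sequential
equilibrium for every rich prior. Proposition \ref{prop-stable} gives stability
with $B=M+T+(n-1)H$. \done

\noindent{\bfseries Remark:} The actions return to cooperation, but the links
remember their seniority. This cannot simply be erased after a quiet spell.
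Suitably timed mistakes could then produce a cycle of seniors, around which a
defection might circulate indefinitely. The profile of the next section does
forget.

\section{Following the First Defector}

We now prove Theorem \ref{thm-mixed}. Assume (\ref{beta}). The link rule
$\varphi$ is to play $c$ in period $0$ and then to use the equalizer
(\ref{eq-rule}). It answers $c$ with $c$, and it answers $d$ with $d$ with
probability at most $\beta<1$. By Proposition \ref{prop-eq}, applied to each
link, every strategy is optimal in the star problem. So condition (i) of
Definition \ref{df-built} holds for any profile, and we are free to design one
for condition (ii) and for recovery.

In each period a player has at most one \emph{target} among his neighbors. In
period $0$ he has none. If his target in period $t$ played $d$ in at least one
of the periods $t-n,\dots,t$, he keeps that target in period $t+1$. In all
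other cases, his target in period $t+1$ is the lowest numbered neighbor who
played $d$ in period $t$. If there is no such neighbor, he has no target.

The profile $\sigma$ tells a player without a target to play $c$. A player with
a target uses $\varphi$ against the target and ignores everyone else. Clearly
$\sigma$ is cooperative, and a player with one neighbor always follows
$\varphi$. The rule for keeping a target gives the following at every history.
\begin{quote}
($**$) If $i$ plays $d$ in period $s$ and is the target of $k$ in period $s+1$,
then $i$ is the target of $k$ in all of the periods $s+1,\dots,s+n+1$.
\end{quote}

A \emph{chain} beginning in period $s$ is a sequence of players
$v_0,\dots,v_r$ such that $v_p$ plays $d$ in period $s+p$ and, for $p\geq1$,
has target $v_{p-1}$ in that period. A player who plays $d$ without deviating
has a target who played $d$ in the previous period. So every $d$ can be traced
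back along a chain to a deviation.

\begin{lem}\label{lem-chain}
If in a chain $v_p=v_{p+q}$ with $1\leq q\leq n$, then $v_i=v_{i+q}$ for all
$0\leq i\leq p$.
\end{lem}

\pf Suppose $p\geq1$. By ($**$), the target of $v_p$ in period $s+p+q$ is still
$v_{p-1}$. By the definition of a chain it is also $v_{p+q-1}$. So
$v_{p-1}=v_{p-1+q}$, and we continue downward. \done

\begin{prop}\label{prop-local2}
The profile $\sigma$ is built on $\varphi$.
\end{prop}

\pf Fix $j$ and a $j$-local history. Suppose that $v$ is neither $j$ nor a
pendant neighbor of $j$, and that $v$ plays $d$ in period $t$. Trace this $d$
back. The chain cannot reach a pendant neighbor of $j$ without first passing
through $j$, and nobody else has deviated. So there is a chain $v_0,\dots,v_r$
with $v_0=j$, $v_r=v$, and $v_p\neq j$ for $p\geq1$.

If $r\geq n$, then two of $v_1,\dots,v_n$ coincide. Lemma \ref{lem-chain} then
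gives $v_q=v_0=j$ for some $1\leq q<n$, which is impossible. So $r\leq n-1$,
and $j$ played $d$ in one of the periods $t-n+1,\dots,t-1$.

Now let $k$ be a neighbor of $j$ who is not pendant. We show by induction on
$t$ that the only possible target of $k$ in period $t+1$ is $j$, and that $j$
is the target if he played $d$ in period $t$.

If $j$ played $d$ in one of the periods $t-n,\dots,t-1$, then $j$ is the target
in period $t+1$ by the induction hypothesis and ($**$). If not, then by the
preceding paragraph no neighbor of $k$ other than $j$ played $d$ in period $t$.
The assertion then follows from the rule for targets.

Hence $k$ follows $\varphi$ against $j$. The pendant neighbors of $j$ always do
so. \done

\begin{prop}\label{prop-recover}
If all players follow $\sigma$ from period $t_0$ on, then the probability that
somebody plays $d$ in or after period $t_0+2n+s$ is at most $n\beta^s$.
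\end{prop}

\pf We may assume $t_0\geq1$. A period in which everyone plays $c$ is followed
by another, so it is enough to consider a $d$ in period $t_0+2n+s$ itself. Such
a $d$ is the end of a chain $v_0,\dots,v_r$ which begins in period $t_0-1$,
where $r=2n+s+1$.

Two of the players $v_{r-n},\dots,v_r$ coincide. Choose such a pair
$v_p=v_{p+q}$ with $q\geq1$ as small as possible. Then $v_p,\dots,v_{p+q-1}$
are distinct. By Lemma \ref{lem-chain}, the sequence $v_0,\dots,v_{p+q}$ runs
periodically through these $q$ players. Its last index satisfies
$p+q\geq r-n+1>n+s$.

Condition on the history through period $t_0-1+n$, which is the period of
$v_n$. There are at most $n$ possibilities for $v_n$. Each one determines
$v_{n-1},\dots,v_0$ by way of the targets. It therefore determines $q$, as the
least positive integer with $v_{n-q}=v_n$, and so it determines
$v_{n+1},\dots,v_{n+s}$.

Thus, for one of at most $n$ lists which are now fixed, the listed player must
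play $d$ in each of the next $s$ periods. At every history each player plays
$d$ with probability at most $\beta$. So each list succeeds with probability at
most $\beta^s$. \done

\noindent{\bfseries Proof of Theorem \ref{thm-mixed}:} Combine Proposition
\ref{prop-local2}, Theorem \ref{thm-beliefs} and Proposition
\ref{prop-recover}. \done

\noindent{\bfseries Remark:} For fixed $\beta$ the expected recovery time is at
most $2n+O(\log n)$. After $n+1$ further periods of cooperation nobody has a
target, and the whole system is back in its initial state.
\vspace{.4cm}

Both equilibria depend on the beliefs constructed in Theorem \ref{thm-beliefs},
under which a surprised player concludes that the offender has no other
neighbors. They are independent of the prior, but we do not claim that they are
belief-free. Our results therefore leave the following open.

\begin{ques}
With discounting, is there a cooperative and stable profile which is a
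sequential equilibrium for every prior, including those under which a network
with cycles is commonly known?
\end{ques}

\section*{References}

\begin{itemize}
\item[1.] E. Akin, (2012) The iterated Prisoner's Dilemma: good strategies and
their dynamics, arXiv:1211.0969.

\item[2.] K. Behrstock, M. Bena\"{\i}m, M. W. Hirsch, (2015) Smale strategies
for network Prisoner's Dilemma games, arXiv:1503.08481.

\item[3.] M. Cho, (2014) Cooperation in the repeated prisoner's dilemma game
with local interaction and local communication, Int. J. Econ. Theory
{\bfseries 10}: 235--262.

\item[4.] G. Ellison, (1994) Cooperation in the prisoner's dilemma with
anonymous random matching, Rev. Econ. Studies {\bfseries 61}: 567--588.

\item[5.] J. Ely, J. V\"alim\"aki, (2002) A robust folk theorem for the
prisoner's dilemma, J. Econ. Theory {\bfseries 102}: 84--105.

\item[6.] C. Hilbe, M. Nowak, K. Sigmund, (2013) Evolution of extortion in
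iterated Prisoner's Dilemma games, PNAS {\bfseries 110}: 6913--6918.

\item[7.] C. Hilbe, A. Traulsen, K. Sigmund, (2015) Partners or rivals?
Strategies for the iterated prisoner's dilemma, Games Econ. Behav.
{\bfseries 92}: 41--52.

\item[8.] M. Kandori, (1992) Social norms and community enforcement, Rev. Econ.
Studies {\bfseries 59}: 63--80.

\item[9.] D. Kreps, R. Wilson, (1982) Sequential equilibria, Econometrica
{\bfseries 50}: 863--894.

\item[10.] M. Laclau, (2012) A folk theorem for repeated games played on a
network, Games Econ. Behav. {\bfseries 76}: 711--737.

\item[11.] F. Nava, M. Piccione, (2014) Efficiency in repeated games with local
interaction and uncertain local monitoring, Theoretical Economics
{\bfseries 9}: 279--312.

\item[12.] M. Piccione, (2002) The repeated prisoner's dilemma with imperfect
private monitoring, J. Econ. Theory {\bfseries 102}: 70--83.

\item[13.] W. Press, F. Dyson, (2012) Iterated Prisoner's Dilemma contains
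strategies that dominate any evolutionary opponent, PNAS {\bfseries 109}:
10409--10413.

\item[14.] S. Smale, (1980) The Prisoner's Dilemma and dynamical systems
associated to non-cooperative games, Econometrica {\bfseries 48}: 1617--1634.

\item[15.] M. Boerlijst, M. Nowak, K. Sigmund, (1997) Equal pay for all
prisoners, Amer. Math. Monthly {\bfseries 104}: 303--305.
\end{itemize}

\end{document}
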